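\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Oset}{{\mathcal O}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\Edm}{{\mathcal E}^{\rm DM}}
\newcommand{\Egp}{{\mathcal E}^{\rm GP}}
\newcommand{\Endm}{E^{\rm DM}}
\newcommand{\Engp}{E^{\rm GP}}
\newcommand{\Eqm}{E^{\rm QM}}
\newcommand{\Ebos}{E^{\rm QM}_{\rm bose}}
\newcommand{\gdm}{\gamma^{\rm DM}}
\newcommand{\ham}{H_{N,a}}

\title{\bf A Short Proof of the Ground State\\
Asymptotics of a Dilute, Rotating Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seiringer proved that, in the Gross-Pitaevskii limit, the energy and all
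reduced density matrices of the absolute ground state of a trapped,
rotating gas are given by a functional of one-particle density matrices.
We give a short, self-contained proof of this theorem under the original
hypotheses, hard cores included. The main observation is that the
potential produced by Dyson's lemma is so weak that the kinetic energy of
a single particle allows one to smear it over many interparticle
distances. Positive definiteness then gives the lower bound, with no boxes
and no input from the homogeneous gas. Together with the quantum de
Finetti theorem, the same estimate yields the theorem of Lieb and
Seiringer on the bosonic ground state in a few lines.
\end{abstract}

\section{Introduction}

Dilute gases in traps are commonly described by the Gross-Pitaevskii (GP)
functional. For a gas at rest this description was derived from the
many-body Hamiltonian in \cite{LSY00,LS02}. Under rotation the absolute
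ground state, on which no permutation symmetry is imposed, can differ from
the bosonic one. Seiringer \cite{S03} showed that the absolute ground
state is governed by a version of the GP functional in which the wave
function is replaced by a density matrix. The bosonic problem was settled
later by Lieb and Seiringer \cite{LS06}.

The proof in \cite{S03} divides space into boxes and uses in each of them
the Lieb-Yngvason bound for the homogeneous gas \cite{LY98}, which rests
on a further subdivision and on Temple's inequality. It also needs a
generalized Poincar\'e inequality, the calculation of the upper bound in
\cite{LSY00}, and, for each $n$, a repetition of the energy estimates with
an $n$-body perturbation. The proofs for bosons avoid boxes. They use a
version of Dyson's lemma with a momentum cutoff and must then control
three-body collisions. This is done with path integrals in \cite{LS06},
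and with a second moment estimate in the simpler proof of Nam, Rougerie
and Seiringer \cite{NRS16}; see \cite{R20} for a review. The short proofs
of condensation in \cite{H21,BBCO} give rates of convergence, but concern
bosons on a torus, with integrable interactions and without rotation.

Our purpose is to prove the main theorem of \cite{S03} with none of these
tools. We freeze all particles but one. Dyson's lemma \cite{D57,LY98}
replaces the frozen scatterers by bumps of radius $R\ll N^{-1/3}$. If the
bumps that overlap are discarded, the resulting potential is at most of
order $(NR^3)^{-1}$. For $R$ only slightly below $N^{-1/3}$ this is a very
small power of $N$. A particle of bounded kinetic energy cannot
distinguish such a potential from its average over a length much larger
than $N^{-1/3}$. After this averaging the interaction is of mean-field
type and positive definite. Its range can then be increased to order one,
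and only at that point do we put the discarded particles back. This order
of steps is the reason why no three-body estimate is needed.

Several ingredients are borrowed. The division of the kinetic energy into
parts near to and far from the other particles comes from
\cite{LS02,S03}. The restriction to well separated scatterers is used in
\cite{LS06}, and the supremum bound on their potential appears, for
another purpose, in \cite{NRS16}. The use of positive definiteness goes
back to Onsager \cite{O39}, and the picture of one particle among many
small obstacles is that of \cite{RT75,CM82}. Our trial state is a variant
of those of Jastrow \cite{J55} and Dyson \cite{D57}. The uniqueness
argument in the Appendix is the one of \cite{S02,S03}, written out for
three dimensions. We have not found the smearing argument, which is
Lemma~\ref{near} below, in the literature.

We now describe the system. Let $(r,\varphi,z)$ be cylindrical coordinates
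on $\R^3$, let $\Omega\geq0$ be the angular velocity about the $z$-axis,
and let
\begin{equation}
H_0=-\Delta-\Omega L+V(x)\ ,\qquad L=-i\,\partial/\partial\varphi\ .
\end{equation}
The trap $0\leq V\in L^\infty_{\rm loc}(\R^3)$ depends only on $r$ and
$z$, and tends to infinity as $|x|\to\infty$. The rotation is subcritical,
which means that $V-\omega^2r^2/4$ is bounded from below for some
$\omega>\Omega$. On $\Hh_N=L^2(\R^{3N})$ we consider
\begin{equation}
\ham=\sum_{i=1}^N H_0^{(i)}+\sum_{i<j}v_a(x_i-x_j)\ ,\qquad
v_a(x)=a^{-2}v(x/a)\ ,
\end{equation}
defined by its quadratic form. The potential $v:\R^3\to[0,\infty]$ is
measurable and radial, vanishes for $|x|>R_0$, and has scattering length
$1$. The last condition says \cite[App.~C]{LSSY} that, for every ball
$B_b$ of radius $b>R_0$ about the origin,
\begin{equation}\label{scat}
\min\Big\{\int_{B_b}|\nabla f|^2+\half v|f|^2\ :\ f\in H^1(B_b),\
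f=1\mbox{ on }\partial B_b\Big\}=\frac{4\pi}{1-1/b}\ .
\end{equation}
The minimizer is radial and satisfies $0\leq f\leq1$. These are the
hypotheses of \cite{S03}. We write $\Eqm(N,a)$ for the bottom of the
spectrum of $\ham$, and $\Ebos(N,a)$ for the same quantity on symmetric
functions. Since $\Omega$ is fixed, it is omitted from the notation.

\section{Gross-Pitaevskii Functionals}

A density matrix is a positive operator of trace one. If
$\gamma=\sum_k\lambda_k|u_k\rangle\langle u_k|$, its density is
$\rho_\gamma=\sum_k\lambda_k|u_k|^2$. For $g>0$ and density matrices
$\gamma$ on $L^2(\R^3)$ let
\begin{equation}
\Edm[\gamma]=\Tr[H_0\gamma]+4\pi g\int\rho_\gamma^2\ ,\qquad
\Endm(g)=\inf_\gamma\Edm[\gamma]\ .
\end{equation}
The GP functional is $\Egp[u]=\Edm[|u\rangle\langle u|]$, for
$\|u\|_2=1$, and its infimum is $\Engp(g)$. The function $\Endm(g)$ is
finite and concave, hence continuous on $(0,\infty)$.

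The existence of a minimizer of $\Edm$ will be a by-product of the
many-body argument. The one fact about minimizers that we need is proved
in the Appendix. It is the only place where axial symmetry enters.

\begin{prop}[Uniqueness]\label{uniq}
Suppose that $\gamma$ minimizes $\Edm$. Then there is no other minimizer.
Moreover, $\gamma^{\otimes n}$ is the only density matrix on $\Hh_n$ whose
$n$ one-particle marginals all equal $\gamma$ and whose density is
$\rho_\gamma^{\otimes n}$.
\end{prop}

\section{Main Results}

Throughout, $a=a_N$ is any sequence with $Na\to g\in(0,\infty)$. A sequence
of unit vectors $\Psi_N\in\Hh_N$ is an \emph{approximate ground state} if
\begin{equation}\label{appr}
\langle\Psi_N|\ham\Psi_N\rangle=\Eqm(N,a)+o(N)\ .
\end{equation}
In \cite{S03} the ratio of the two energies is required to tend to $1$.
This implies (\ref{appr}), because $\Eqm=O(N)$ by Lemma~\ref{upper} below.
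The reduced density matrix $\Gamma_N^{(n)}$ is obtained from
$|\Psi_N\rangle\langle\Psi_N|$ by tracing out all but $n$ particles and
averaging over all ordered choices of these particles. Its density is
denoted by $\rho_N^{(n)}$. The following is Theorem~2 of \cite{S03}.

\begin{thm}[Absolute ground state]\label{main}
For every $g>0$ the functional $\Edm$ has a unique minimizer $\gdm$, and
\begin{equation}\label{energy}
\lim_{N\to\infty}\frac1N\Eqm(N,g/N)=\Endm(g)
\end{equation}
uniformly for $g$ in compact subsets of $(0,\infty)$. If $Na\to g$, then
for every approximate ground state and every $n\geq1$
\begin{equation}\label{states}
\lim_{N\to\infty}\Tr\big|\Gamma_N^{(n)}-(\gdm)^{\otimes n}\big|=0\ .
\end{equation}
\end{thm}

Our lower bound holds for all states of energy $O(N)$, whatever their
symmetry. It therefore also gives the next theorem, whose first assertion
was left open in \cite{S03}. The theorem is due to Lieb and Seiringer
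\cite{LS06} and, for $n>1$, to Nam, Rougerie and Seiringer \cite{NRS16}.

\begin{thm}[Bosonic ground state]\label{bose}
If $Na\to g$, then $\Ebos(N,a)/N\to\Engp(g)$. If $\Psi_N$ are symmetric
unit vectors of energy $\Ebos(N,a)+o(N)$, then there are a subsequence and
a probability measure $\kappa$ on the minimizers of $\Egp$ such that
$\Gamma_N^{(n)}\to\int|u^{\otimes n}\rangle\langle u^{\otimes n}|\,
d\kappa(u)$ in trace norm for all $n$.
\end{thm}

\noindent{\bf Remark.} Besides (\ref{scat}), the proof of
Theorem~\ref{main} uses only textbook analysis: Rellich's theorem, the
diamagnetic, Sobolev and Young inequalities \cite{LL}, and, in the
Appendix, elliptic regularity and Harnack's inequality \cite{GT}. The de
Finetti theorem is used only for Theorem~\ref{bose}. As in \cite{S03}, no
rate of convergence is obtained.

\section{Proofs}

Section~\ref{prel} fixes notation and contains Dyson's lemma.
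Theorem~\ref{main} is proved in Section~\ref{pf1}, and Theorem~\ref{bose}
in Section~\ref{pf2}. Constants $C$ are independent of $N$.

\subsection{Preliminaries}\label{prel}

With $A(x)=\half\Omega(-x^2,x^1,0)$, where $x=(x^1,x^2,x^3)$, we have
\begin{equation}
H_0=D^2+W\ ,\qquad D=-i\nabla-A\ ,\qquad W=V-\Omega^2r^2/4\ .
\end{equation}
Subcriticality gives $W\geq(1-\Omega^2/\omega^2)V-C$. Adding a constant to
$V$ affects neither (\ref{appr}) nor the assertions to be proved, so we
assume $W\geq0$. Since $|A|^2\leq C(1+W)$, the form domain of $H_0$
consists of the $\psi\in H^1(\R^3)$ with $\int V|\psi|^2<\infty$. By
Rellich's theorem, the spectral projection $P_M$ of $H_0$ for the interval
$[0,M]$ has finite rank. The diamagnetic and Sobolev inequalities read
\begin{equation}\label{dia}
\big|\nabla|\psi|\big|\leq|D\psi|\quad\mbox{a.e.}\ ,\qquad
\|\psi\|_6\leq C\|D\psi\|_2\ .
\end{equation}
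In particular, $\rho_\gamma\in L^1\cap L^3$ whenever
$\Tr[H_0\gamma]<\infty$.

Let $p_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. For a finite signed measure
$\nu$ put
\begin{equation}
I_t(\nu)=\iint p_t(x-y)\,d\nu(x)\,d\nu(y)
=\int e^{-t|k|^2}|\widehat\nu(k)|^2\frac{dk}{(2\pi)^3}\ .
\end{equation}
This is a non-negative quadratic form, and it increases as $t$ decreases.
For $\rho\in L^1$ it tends to $\int\rho^2\in[0,\infty]$ as $t\to0$.

\begin{lem}[Dyson \cite{D57,LY98}]\label{dyson}
Let $R>2aR_0$, and let $U$ be the uniform probability density on the shell
$R/2<|x|<R$. For all real $\phi\in H^1(B_R)$,
\begin{equation}\label{dys}
\int_{B_R}|\nabla\phi|^2+\half v_a\phi^2\geq4\pi a\int U\phi^2\ .
\end{equation}
\end{lem}

\begin{proof}
Replace $\phi$ by the square root of the spherical average of $\phi^2$. By
Schwarz's inequality this does not increase the gradient term, and the
other terms do not change. For radial $\phi$, scaling (\ref{scat}) shows
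that the left side of (\ref{dys}) is at least $4\pi a\,\phi(b)^2$ for each
$b\in(R/2,R)$. Average over $b$ with the weight $4\pi b^2U(b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{pf1}

We begin with the upper bound. Taking a minimum of pair functions, instead
of their product, removes all three-body terms.

\begin{lem}\label{upper}
If $Na\to g$, then
\[
\limsup_{N\to\infty}\frac{\Eqm(N,a)}N\leq\Endm(g)\ ,\qquad
\limsup_{N\to\infty}\frac{\Ebos(N,a)}N\leq\Engp(g)\ .
\]
\end{lem}

\begin{proof}
Fix $\gamma=\sum_k\lambda_k|u_k\rangle\langle u_k|$ of finite energy, and
put $\rho=\rho_\gamma$ and $\tau=\sum_k\lambda_k|Du_k|^2\in L^1$. Fix
$b>R_0$, extend the minimizer $f$ of (\ref{scat}) by $1$ outside $B_b$,
and set
\[
f_a(x)=f(x/a)\ ,\qquad F=\min_{i<j}f_a(x_i-x_j)\ .
\]
The gradient of a minimum agrees almost everywhere with the gradient of a
function attaining it. Hence
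\begin{equation}\label{minF}
|\nabla_iF|\leq\max_{j\neq i}|\nabla f_a(x_i-x_j)|\ ,\qquad
0\leq F\leq f_a(x_i-x_j)\leq1\ .
\end{equation}
We use the trial functions $F\Phi_\alpha$, where
$\Phi_\alpha=u_{\alpha_1}\otimes\cdots\otimes u_{\alpha_N}$, with weights
$\lambda_\alpha=\lambda_{\alpha_1}\cdots\lambda_{\alpha_N}$. Since $F=1$
unless two particles are within distance $ab$, Young's inequality gives
\begin{equation}\label{norm}
\sum_\alpha\lambda_\alpha\|F\Phi_\alpha\|_2^2
\geq1-CN^2(ab)^3\|\rho\|_2^2=1-o(1)\ .
\end{equation}
From $|D_i(F\Phi_\alpha)|\leq|D_i\Phi_\alpha|+|\nabla_iF||\Phi_\alpha|$
and Schwarz's inequality in $\alpha$,
\[
\sum_\alpha\lambda_\alpha|D_i(F\Phi_\alpha)|^2\leq
\Big(\tau(x_i)+2|\nabla_iF|\sqrt{\rho\tau}(x_i)+|\nabla_iF|^2\rho(x_i)\Big)
\prod_{k\neq i}\rho(x_k)\ .
\]
We insert (\ref{minF}), bound the maximum of $|\nabla f_a|$ or of
$|\nabla f_a|^2$ by the sum over $j$, and use Young's inequality again.
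The middle term contributes at most
$2N\|\nabla f_a\|_1\|\sqrt{\rho\tau}\|_{3/2}\|\rho\|_3=O(Na^2)$. Adding
the potential energy, we find
\[
\frac1N\sum_\alpha\lambda_\alpha
\langle F\Phi_\alpha|\ham F\Phi_\alpha\rangle
\leq\Tr[H_0\gamma]
+N\|\rho\|_2^2\int\big(|\nabla f_a|^2+\half v_af_a^2\big)+O(Na^2)\ .
\]
The integral equals $4\pi a/(1-1/b)$. Divide by the left side of
(\ref{norm}), let $N\to\infty$ and then $b\to\infty$, and take the infimum
over $\gamma$. If $\gamma$ has rank one the trial function is symmetric,
which gives the second claim.
\end{proof}

We turn to the lower bound. Let $\Psi=\Psi_N$ be any unit vectors with
$\langle\Psi|\ham\Psi\rangle\leq CN$. We write $X=(x_1,\dots,x_N)$, and
$X_i$ for $X$ with $x_i$ omitted. The average of a function of $X$ with
respect to $|\Psi(X)|^2dX$ is denoted by $\langle\,\cdot\,\rangle$. Put
\[
\nu=\frac1N\sum_{j=1}^N\delta_{x_j}\ ,\qquad T_i=\|D_i\Psi\|_2^2\ .
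\]
Since $W$ and $v$ are non-negative, we have
\begin{equation}\label{apriori}
\frac1N\sum_iT_i\leq\Tr[H_0\Gamma_N^{(1)}]\leq C\ ,\qquad
\frac1N\sum_iT_i^{1/2}\leq C\ .
\end{equation}
Choose $R=N^{-7/20}$, so that $NR^3=N^{-1/20}$. The set
\[
\Oset_i=\{x\in\R^3:\ |x-x_j|<2R\mbox{ for some }j\neq i\}
\]
depends only on $X_i$ and has measure at most $CNR^3$. Let $\chi_i(X)$ be
$1$ if $x_i\in\Oset_i$, and $0$ otherwise. Then
$\langle\Psi|\ham\Psi\rangle=\sum_i(E_i^{\rm far}+E_i^{\rm near})$, where
\begin{align*}
E_i^{\rm far}&=\int\Big[(1-\chi_i)|D_i\Psi|^2+W(x_i)|\Psi|^2\Big]dX\ ,\\
E_i^{\rm near}&=\int\Big[\chi_i|D_i\Psi|^2
+\half\sum_{j\neq i}v_a(x_i-x_j)|\Psi|^2\Big]dX\ .
\end{align*}

\begin{lem}\label{far}
For every fixed $M>0$,
\[
\frac1N\sum_iE_i^{\rm far}\geq\Tr[H_0P_M\Gamma_N^{(1)}]-o(1)\ .
\]
\end{lem}

\begin{lem}\label{near}
For every fixed $t>0$,
\[
\frac1N\sum_iE_i^{\rm near}\geq4\pi g\,\langle I_t(\nu)\rangle-o(1)\ .
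\]
\end{lem}

We first deduce the theorem from these two estimates. Let $\Psi_N$ be an
approximate ground state, with energy per particle $e_N$. By
Lemma~\ref{upper},
\begin{equation}\label{eN}
\limsup_{N\to\infty}e_N\leq\Endm(g)\ ,
\end{equation}
so the lemmas apply. From (\ref{apriori}) and
$1-P_M^{\otimes n}\leq\sum_{i=1}^n(1-P_M^{(i)})$ we get
$\Tr[(1-P_M^{\otimes n})\Gamma_N^{(n)}]\leq Cn/M$. As $P_M$ has finite
rank, the $\Gamma_N^{(n)}$ are relatively compact in trace norm. Every
subsequence therefore has a further subsequence along which
\begin{equation}\label{sub}
\Gamma_N^{(n)}\to\Gamma^{(n)}\quad\mbox{in trace norm for all }n\ .
\end{equation}
It suffices to identify the limits along such a subsequence. Let
$\gamma=\Gamma^{(1)}$ and $\rho=\rho_\gamma$.

The mean of $\nu$ is $\rho_N^{(1)}$, which tends to $\rho$ in $L^1$.
Hence, for $t\leq1$,
\begin{align*}
\langle I_t(\nu)\rangle&=I_t(\rho)+\langle I_t(\nu-\rho)\rangle
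+2\int(p_t*\rho)\,(\rho_N^{(1)}-\rho)\\
&\geq I_t(\rho)+\langle I_1(\nu-\rho)\rangle-o(1)\ .
\end{align*}
Adding the bounds of Lemmas~\ref{far} and~\ref{near}, we obtain
\[
\liminf_{N\to\infty}\big(e_N-4\pi g\,\langle I_1(\nu-\rho)\rangle\big)
\geq\Tr[H_0P_M\gamma]+4\pi g\,I_t(\rho)\ .
\]
As $M\to\infty$ and $t\to0$, the right side increases to
$\Edm[\gamma]\geq\Endm(g)$. Comparison with (\ref{eN}) shows that
\begin{equation}\label{three}
e_N\to\Endm(g)\ ,\qquad\Edm[\gamma]=\Endm(g)\ ,\qquad
\langle I_1(\nu-\rho)\rangle\to0\ .
\end{equation}
Thus a minimizer exists, and it is unique by Proposition~\ref{uniq}. We
have also shown that $\Eqm(N,a)/N\to\Endm(g)$ whenever $Na\to g$. Since
$\Endm$ is continuous, this is the uniform convergence in (\ref{energy}).

For each $y\in\R^3$, Schwarz's inequality for the form $I_1$ gives
$|p_1*(\nu-\rho)(y)|^2\leq p_1(0)I_1(\nu-\rho)$. By (\ref{three}), the
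bounded random variable $p_1*\nu(y)$ tends to $p_1*\rho(y)$ in mean
square. Consequently, for all $y_1,\dots,y_n$,
\[
(p_1^{\otimes n}*\rho_N^{(n)})(y_1,\dots,y_n)
=\Big\langle\prod_{k=1}^np_1*\nu(y_k)\Big\rangle+O(1/N)
\ \longrightarrow\ \prod_{k=1}^np_1*\rho(y_k)\ .
\]
The term $O(1/N)$ accounts for the $n$-tuples of particles with a repeated
index. Convolution with a Gaussian is injective on $L^1$, so
$\Gamma^{(n)}$ has density $\rho^{\otimes n}$. All its one-particle
marginals equal $\gamma$, and Proposition~\ref{uniq} yields
$\Gamma^{(n)}=\gamma^{\otimes n}$. This proves (\ref{states}).

We now supply the proofs of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{far}]
Fix $X_i$, regard $\Psi$ as a function $\psi$ of $x_i$, and let
$\phi=P_M\psi$. We use $|\xi|^2\geq2\,{\rm Re}\,\bar\xi\eta-|\eta|^2$
pointwise, for the pairs $D\psi,D\phi$ and $\psi,\phi$. This gives
\begin{align*}
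\int_{\R^3\setminus\Oset_i}|D\psi|^2+\int W|\psi|^2
&\geq2\,{\rm Re}\,\langle\psi|H_0\phi\rangle-\langle\phi|H_0\phi\rangle
-2\int_{\Oset_i}|D\psi||D\phi|\\
&=\langle\psi|H_0P_M\psi\rangle-2\int_{\Oset_i}|D\psi||D\phi|\ .
\end{align*}
If $\{\phi_k\}$ is an orthonormal basis of the range of $P_M$, then
$|D\phi|^2\leq\|\psi\|_2^2\sum_k|D\phi_k|^2$. The sum is a fixed
integrable function, and $|\Oset_i|\leq CN^{-1/20}$. Hence
$\int_{\Oset_i}|D\phi|^2\leq\eps_N^2\|\psi\|_2^2$, where $\eps_N\to0$
depends on neither $i$ nor $X_i$. Integration over $X_i$ and Schwarz's
inequality give
\[
E_i^{\rm far}\geq\langle\Psi|(H_0P_M)^{(i)}\Psi\rangle-2\eps_NT_i^{1/2}\ .
\]
Average over $i$ and use (\ref{apriori}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{near}]
Let $J$ be the set of isolated particles, and $J_i$ the corresponding set
after particle $i$ has been removed:
\begin{align*}
J&=\{j:\ |x_j-x_k|\geq2R\mbox{ for all }k\neq j\}=\{j:\ \chi_j=0\}\ ,\\
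J_i&=\{j\neq i:\ |x_j-x_k|\geq2R\mbox{ for all }k\neq i,j\}\ .
\end{align*}
Then $J_i\supset J\setminus\{i\}$, and $J_i$ does not depend on $x_i$.

\emph{Step 1: Softening.} The balls of radius $R$ about the points $x_j$,
$j\in J_i$, are disjoint and lie in $\Oset_i$. For large $N$ we have
$R>2aR_0$. We apply Lemma~\ref{dyson} in each ball to $|\Psi|$, as a
function of $x_i$, and use (\ref{dia}). The result is
\begin{equation}\label{s1}
E_i^{\rm near}\geq4\pi Na\,\langle S_i(x_i)\rangle\ ,\qquad
S_i(x)=\frac1N\sum_{j\in J_i}U(x-x_j)\ .
\end{equation}
The function $S_i$ is determined by $X_i$. Its summands have disjoint
supports, so $0\leq S_i\leq C/(NR^3)$.

\emph{Step 2: Smearing.} By (\ref{dia}),
$\|\nabla_i|\Psi|^2\|_1\leq2T_i^{1/2}$. Translating the variable $x_i$ by
$y$ therefore changes $|\Psi|^2$ by at most $2|y|T_i^{1/2}$ in
$L^1(\R^{3N})$. It follows that
\[
\big|\langle S_i(x_i-y)\rangle-\langle S_i(x_i)\rangle\big|
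\leq\frac{C\,|y|\,T_i^{1/2}}{NR^3}\ .
\]
We integrate this against $p_s(y)\,dy$, with $s=N^{-1/6}$. Since $U$ is a
probability density supported in $B_R$, we have
$p_s*U\geq p_s-R\|\nabla p_s\|_\infty=p_s-CRs^{-2}$. Averaging over $i$
and using (\ref{apriori}), we get
\begin{equation}\label{s2}
\frac1N\sum_i\langle S_i(x_i)\rangle\geq
\Big\langle\frac1{N^2}\sum_i\sum_{j\in J_i}p_s(x_i-x_j)\Big\rangle
-\frac{Cs^{1/2}}{NR^3}-\frac{CR}{s^2}\ .
\end{equation}
The two errors are of order $N^{-1/30}$ and $N^{-1/60}$.

\emph{Step 3: Positivity.} Let $\nu'=N^{-1}\sum_{j\in J}\delta_{x_j}$. We
keep only the terms with $i,j\in J$ and add and subtract the diagonal.
Once $s\leq t$, the monotonicity of $I_t$ gives
\begin{equation}\label{s3}
\frac1{N^2}\sum_i\sum_{j\in J_i}p_s(x_i-x_j)
\geq I_s(\nu')-\frac{p_s(0)}N\geq I_t(\nu')-CN^{-3/4}\ .
\end{equation}

\emph{Step 4: Restoring the other particles.} The kernel $p_t$ is bounded
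independently of $N$, and
\[
I_t(\nu')\geq I_t(\nu)-\frac{2p_t(0)}N\sum_i\chi_i\ .
\]
H\"older's inequality in $x_i$ and (\ref{dia}) show that
\[
\langle\chi_i\rangle\leq\int|\Oset_i|^{2/3}\,
\|\Psi(\,\cdot\,,X_i)\|_6^2\,dX_i\leq CN^{-1/30}\,T_i\ .
\]
Thus $\langle I_t(\nu')\rangle\geq\langle I_t(\nu)\rangle-o(1)$ by
(\ref{apriori}). The lemma follows from this and (\ref{s1})--(\ref{s3}),
because $Na\to g$ and $0\leq I_t(\nu)\leq p_t(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{bose}}\label{pf2}

We use the quantum de Finetti theorem \cite{St69,HM76} in the manner of
\cite{LNR14,NRS16}. It states the following. Let $\Gamma^{(n)}$, $n\geq1$,
be density matrices on the symmetric tensor powers of a separable Hilbert
space, each the partial trace of the next. Then
$\Gamma^{(n)}=\int|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\kappa(u)$
for all $n$, with a Borel probability measure $\kappa$ on the unit sphere.

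Let $\Psi_N$ be as in the theorem, with energy per particle $e_N$. By
Lemma~\ref{upper}, $\limsup e_N\leq\Engp(g)$. As before, every subsequence
has a further one satisfying (\ref{sub}), and the de Finetti theorem
applies to the limits. Then
\[
\langle I_t(\nu)\rangle=\iint p_t(x-y)\rho_N^{(2)}(x,y)\,dx\,dy+O(1/N)
\ \longrightarrow\ \int I_t(|u|^2)\,d\kappa(u)\ .
\]
Lemmas~\ref{far} and~\ref{near} now give
\[
\liminf_{N\to\infty}e_N\geq\int\Big(\langle u|H_0P_Mu\rangle
+4\pi g\,I_t(|u|^2)\Big)d\kappa(u)\ .
\]
As $M\to\infty$ and $t\to0$, the right side increases to
$\int\Egp[u]\,d\kappa(u)\geq\Engp(g)$. Hence $e_N\to\Engp(g)$, and
$\kappa$-almost every $u$ is a minimizer. \qed

\appendix
\section{Appendix: Proof of Proposition~\ref{uniq}}

We follow the idea of \cite{S02,S03} that ground states of different
angular momentum vanish to different orders on the axis. As in
Section~\ref{prel}, we assume $W\geq0$.

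Let $\rho=\rho_\gamma$ and $K=H_0+8\pi g\rho$. Since $\rho\in L^3$, the
operator $K$ has the same form domain as $H_0$, and compact resolvent. For
every density matrix $\gamma'$ of finite energy,
\begin{equation}\label{expand}
\Edm[\gamma']-\Edm[\gamma]=\Tr[K(\gamma'-\gamma)]
+4\pi g\int(\rho_{\gamma'}-\rho)^2\ .
\end{equation}
Replacing $\gamma'$ by $\gamma+\theta(\gamma'-\gamma)$ and letting
$\theta\downarrow0$, we see that the first term on the right is
non-negative. Thus $\mu=\Tr[K\gamma]$ is the lowest eigenvalue of $K$. Let
$\G$ be its eigenspace, which is finite-dimensional. By (\ref{expand}),
every minimizer has density $\rho$ and range in $\G$. Rotations about the
axis map minimizers to minimizers, so $\rho$ is axially symmetric.

A density matrix on $\Hh_n$ whose one-particle marginals equal $\gamma$
has its range in $\G^{\otimes n}$. Both assertions therefore follow if an
operator on $\G^{\otimes n}$ is determined by its density. Tensor products
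of linearly independent families are linearly independent. So it suffices
to find a basis $\{u_m\}$ of $\G$ for which the products
$u_j\overline{u_k}$ are linearly independent.

For $u\in\G$ we have $u\in H^1\subset L^6$ and hence $\rho u\in L^2$. The
eigenvalue equation gives $\Delta u\in L^2_{\rm loc}$, so $u$ is in
$H^2_{\rm loc}$ and is continuous. It follows that $\rho$ is continuous,
and that $q=V+8\pi g\rho-\mu$ is locally bounded.

Since $K$ commutes with the rotations, $\G$ is spanned by functions
$u=f(r,z)e^{im\varphi}$ with integer $m$. For functions of this form,
\begin{equation}\label{sector}
\langle u|(K-\mu)u\rangle=\int_{\R^3}|\nabla f|^2
+\Big(\frac{m^2}{r^2}-m\Omega+q\Big)|f|^2\ .
\end{equation}
This is non-negative, and vanishes exactly for $u\in\G$. Hence only
$m\geq0$ occurs in $\G$, since for $m<0$ the function $f$ itself would
have strictly lower energy than $u$. By taking real and imaginary parts we
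may assume that $f$ is real. Then $|f|e^{im\varphi}\in\G$ as well.

Suppose that $f\neq0$, and regard $w=r^{-m}|f|$ as a function of
$(y,z)\in\R^{2m+2}\times\R$, with $r=|y|$. Off the line $y=0$, the
eigenvalue equation becomes
\begin{equation}\label{weq}
\Big(\partial_r^2+\frac{2m+1}r\,\partial_r+\partial_z^2\Big)w
=(q-m\Omega)\,w\ ,
\end{equation}
and the operator on the left is the Laplacian of $\R^{2m+3}$. Moreover,
\[
\iint(|\nabla w|^2+w^2)\,r^{2m+1}dr\,dz\leq
2\iint\Big(|\nabla f|^2+\frac{m^2}{r^2}f^2+f^2\Big)r\,dr\,dz<\infty\ .
\]
A line has zero capacity in three or more dimensions. Hence
$w\in H^1(\R^{2m+3})$, and (\ref{weq}) holds weakly in the whole space. A
non-negative, non-zero weak solution of such an equation, with locally
bounded potential, is continuous and strictly positive
\cite[Thms.~8.20 and~8.22]{GT}. In particular $f$ has no zero with $r>0$.
There cannot be two independent real $f$ for the same $m$, since a linear
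combination of them would have such a zero.

We conclude that $\G$ has a basis
\[
u_m=r^mw_m(r,z)e^{im\varphi}\ ,
\]
indexed by a finite set of non-negative integers, with $w_m$ continuous
and strictly positive up to $r=0$. Assume that
$\sum_{j,k}c_{jk}u_j\overline{u_k}=0$. Taking Fourier coefficients in
$\varphi$, we get for each integer $d$
\[
\sum_{j-k=d}c_{jk}\,r^{j+k}w_j(r,z)w_k(r,z)=0\ .
\]
The exponents $j+k$ in this sum are distinct. If some $c_{jk}$ were
non-zero, we could divide by the smallest power of $r$ that has a non-zero
coefficient and let $r\to0$, which gives a contradiction. Hence all
$c_{jk}$ vanish. \qed

\end{document}
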